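# Constraints on f(T) gravity and its gravitational-wave luminosity distance from the regularity of compact stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves (GWs) test $f(T)$ gravity through a friction term set by the cosmological drift of $f_T$. For the power-law model, forecasts quote errors on the index $b$ down to $10^{-5}$, and the tightest measurement has an error of $2\times10^{-4}$. Such analyses presuppose that stars can exist in the cosmological background. We test this with the nonlinear, time-dependent, spherically symmetric field equations for arbitrary $f$. The tetrad has two branches. On the branch that contains linear perturbation theory, we prove that no smooth solution with a neutron star exists while $f_T$ drifts, however slowly. Smoothness then forces every analytic $f$ to be linear, so that $b=0$ exactly and the GW and electromagnetic luminosity distances coincide. The second branch is singular for a star inside a void. Where it is smooth it does not screen the drift, and planetary ranging gives $-1.0\times10^{-3}<b<6.5\times10^{-4}$ ($3\sigma$). All these results assume spherical symmetry and a smooth tetrad.

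## I. Introduction

The amplitude of the GW signal from a compact binary measures the distance to its source. If the effective Planck mass evolves, this distance differs from the electromagnetic one, and comparing the two tests gravity on cosmological scales [1].

One theory in which this happens is $f(T)$ gravity, whose Lagrangian is a function of the torsion scalar [2]. Its tensor modes travel at the speed of light but feel an extra friction [3]. Nunes, Alves and de Araujo [4] derived the resulting waveform and studied the power-law model [5],

$$f(T)=T+\alpha(-T)^b ,\tag{1}$$

which reduces to $\Lambda$CDM at $b=0$. They forecast errors on $b$ between $10^{-3}$ and $10^{-5}$ for the Einstein Telescope (ET).

A later third-generation forecast found an error of about $0.03$ [6], and current distance data give about $0.05$ [7]. The tightest measurement we know is $b=(1.7\pm2.0)\times10^{-4}$, obtained from the cosmic microwave background (CMB) with linear perturbation theory [8]. Wei, Qi and Ma [9] applied lunar ranging to the linear-theory coupling $G/f_T$ and found $|b|\lesssim0.03$. They noted that linear theory is not justified in the Earth–Moon system.

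Much less is known about how compact objects fit into these cosmologies. Static stars were first argued to be absent [10] and then found with a different tetrad [11]. The McVittie solution of Ref. [12] has $T=0$ and hence no drift. Static horizons are known to carry a divergent $T$ [13], and the characteristics of the theory are known to be problematic [14]. None of these works joins a star to an exterior with $T=-6H(t)^2$.

In the present work we show that, on the branch used in Refs. [4, 6, 8], this cannot be done smoothly unless $f$ is linear. This replaces a small error bar on one parameter by an exact condition on the whole function. We also constrain the only other branch. The results are analytic consistency conditions rather than statistical forecasts.

The paper is organized as follows. Section II gives the field equations, and Section III reduces them to ordinary differential equations along surfaces of constant $T$. Section IV states our assumptions. Section V proves the constraints and applies them to GWs, and Section VI contains final remarks.

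## II. Spherical tetrads in f(T) gravity

We use signature $(-+++)$, $c=1$ and $\kappa=8\pi G$. Let $C^A{}_B$ be the contortion one-form, that is, the Levi-Civita connection minus the teleparallel one. The torsion scalar is

$$T=-(C^A{}_D\wedge C^{DB})(e_A,e_B).\tag{2}$$

With this sign, general relativity (GR) is $f=T-2\Lambda$. Define $\phi=f_T$, $V=Tf_T-f$ and $\tau_B=C^A{}_B(e_A)$. The field equations in Einstein form [2, 16] are

$$\phi\,G_{AB}+\tfrac12V\eta_{AB}-\big[C_{BD}(e_A)-\eta_{AB}\tau_D+\eta_{AD}\tau_B\big]\nabla^D\phi=\kappa\,\Theta_{AB},\tag{3}$$

where $\Theta_{AB}$ is the energy-momentum tensor.

A flat universe with dust density $\bar\rho$ has

$$T=-6H^2,\qquad 2\kappa\bar\rho=6\phi H^2-V,\qquad \frac{d(\phi H)}{dt}=-\frac{\kappa\bar\rho}{2}.\tag{4}$$

We use the first two relations to regard $H$ and $\bar\rho$ as functions of $T$, also away from the background. The GW friction parameter is $\beta_T=-\dot\phi/(3H\phi)$, and the distance formula of Refs. [1, 4] integrates to

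$$d_L^{GW}=d_L^{EM}\sqrt{\phi(0)/\phi(z)}.\tag{5}$$

For the model (1), with $h=H/H_0$ and $\Omega_F=1-\Omega_{m0}$,

$$h^2=\Omega_{m0}(1+z)^3+\Omega_Fh^{2b},\qquad \phi=1+\frac{b\,\Omega_F}{1-2b}\,h^{2b-2}.\tag{6}$$

Now consider a metric $\gamma+r^2d\Omega^2$, where $\gamma$ is two-dimensional. The most general spherically symmetric tetrad [15] consists of an orthonormal frame $(u,s)$ of $\gamma$ and an angle $\chi$:

$$e^0=-u_\mu dx^\mu,\qquad e^i=n^is_\mu dx^\mu+r\big[\cos\chi\,dn^i+\sin\chi\,(n\times dn)^i\big].\tag{7}$$

Here $n^i$ is the unit radial vector. We define

$$U=u\cdot\nabla r,\quad \Gamma=s\cdot\nabla r,\quad k^2\equiv\Gamma^2-U^2=1-\frac{2m}{r},\quad E=r(1-\Gamma\cos\chi),\tag{8}$$

so that $m$ is the Misner–Sharp mass. The cosmological tetrad has $U=Hr$, $\Gamma=1$ and $\chi=0$.

Write $\nabla_uu=a\,s$ and $\nabla_su=\theta\,s$. Let $\vartheta^A$ be dual to $(u,s,e_2,e_3)$, with $I,J=2,3$ labelling the angular directions. The contortion is

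$$\begin{aligned}
C^1{}_0&=a\vartheta^0+\theta\vartheta^1, & C^I{}_0&=\frac Ur\,\vartheta^I,\\
C^I{}_1&=\frac{(\Gamma-\cos\chi)\vartheta^I-\sin\chi\,\epsilon_{IJ}\vartheta^J}{r}, & C^2{}_3&=d\chi .
\end{aligned}\tag{9}$$

With $\chi_s=s\cdot\nabla\chi$, Eq. (2) gives

$$T=\frac{4(E-m)}{r^3}-\frac4r\big[U\theta-(\Gamma-\cos\chi)a-\sin\chi\,\chi_s\big].\tag{10}$$

Introduce the orthogonal vectors

$$Y=\nabla r-\cos\chi\,s,\qquad X=Us-(\Gamma-\cos\chi)u .\tag{11}$$

They satisfy $X\cdot\nabla r=U\cos\chi$ and $Y\cdot\nabla r=(E-2m)/r$. In the two-dimensional block of Eq. (3), the terms containing $a$ and $\theta$ cancel, leaving

$$\phi\,G+\tfrac12V\gamma+\frac2r\big[(Y\cdot\nabla\phi)\gamma-d\phi\otimes Y\big]=\kappa\,\Theta .\tag{12}$$

The antisymmetric parts of this block and of the angular block are

$$X\cdot\nabla\phi=0,\qquad \sin\chi\;s\cdot\nabla\phi=0 .\tag{13}$$

These two equations appear in other variables in Ref. [16].

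Let a hat denote $\hat\Theta=\Theta-\gamma\,\mathrm{tr}_\gamma\Theta$. The identity $\hat G=-(2/r)\nabla\nabla r+2m\gamma/r^3$ turns Eq. (12) into

$$\nabla\nabla r=\Big(\frac m{r^2}-\frac{rV}{4\phi}\Big)\gamma-\frac{\kappa r}{2\phi}\hat\Theta-\frac{d\phi\otimes Y}{\phi}.\tag{14}$$

Differentiating $2m=r[1-(\nabla r)^2]$ then gives

$$\phi\,dm=\frac{\kappa r^2}{2}\hat\Theta(\cdot,\nabla r)+\frac{Vr^2}{4}dr-(2m-E)\,d\phi .\tag{15}$$

## III. Propagation of the torsion scalar

We call a connected level curve of $T$ in the two-dimensional spacetime a *leaf* if $d\phi\neq0$ along it. By Sard's theorem, almost every value of $T$ with $f_{TT}\ne0$ gives leaves. On a leaf, $\phi$, $V$, $H$ and $\bar\rho$ are constants.

For $\cos\chi>0$, Eq. (13) allows two possibilities at each point of a leaf.

- **Standard branch:** $\chi=0$, so $\Gamma=1-E/r$. The leaf is tangent to $X=Us+(E/r)u$.
- **Rotated branch:** $\sin\chi\ne0$, so $\Gamma=\cos\chi$ and $E=r\sin^2\chi$. The leaf is tangent to $s$.

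The Leibniz rule gives $X\cdot\nabla\Gamma=U[U\theta-(\Gamma-\cos\chi)a]+\nabla\nabla r(X,s)$. We insert Eqs. (10) and (14) and use $T+V/\phi=-2\kappa\bar\rho/\phi$. The result is

$$X\cdot\nabla\Gamma=U\Big[\frac E{r^2}+\frac{\kappa\bar\rho r}{2\phi}+\sin\chi\,\chi_s\Big]-\frac{\kappa r}{2\phi}\hat\Theta(X,s).\tag{16}$$

On the rotated branch, the same computation along $s$ gives Eq. (16) with the common factor $U$ removed, and there $s\cdot\nabla\Gamma=-\sin\chi\,\chi_s$.

Let a prime denote $d/dr$ along the leaf. On both branches we obtain

$$E'=\frac{\kappa r^2}{2\phi}\Big[\Theta_{uu}+\frac{\cos\chi-\Gamma}{U}\,\Theta_{us}-\bar\rho\Big],\tag{17}$$

where the middle term is absent on the rotated branch. In vacuum, Eqs. (15) and (16) integrate along each leaf to

$$E=E_0-\frac{\kappa\bar\rho r^3}{6\phi},\qquad m-E=D_0+\frac{H^2r^3}{2},\tag{18}$$

with constants $E_0$ and $D_0$.

**Lemma.** *A rotated segment of a leaf can reach $\chi=0$ at $r>0$ only where $\Theta_{uu}=\bar\rho$.*

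*Proof.* On the segment, $E=r\sin^2\chi$ with $\chi$ differentiable. Hence $E'\to0$ as $\chi\to0$, and Eq. (17) gives the claim. ∎

On the standard branch, the central quantity is

$$Q\equiv rU^2=\frac{E^2}{r}+2(m-E).\tag{19}$$

Its derivative is $Q'=-E^2/r^2-2\Gamma E'+2m'$. Using Eqs. (15) and (17), with $\nabla r-\Gamma s=-Uu$, we find

$$Q'=3H^2r^2-\frac{E^2}{r^2}-\frac{\kappa\bar\rho\,rE}{\phi}-\frac{\kappa r^2}{\phi}\Big[U\Theta_{us}+\frac Er\Theta_{ss}\Big].\tag{20}$$

Finally we need the time elapsed along a leaf. Write $\gamma=-e^{2\nu}dt^2+dr^2/k^2$, so that $\Gamma u-Us=ke^{-\nu}\partial_t$. Expanding $X$ in this vector and $\nabla r$ gives

$$X\cdot\nabla t=\frac{2m-E}{e^\nu k\,r},\qquad \frac{dt}{dr}=\frac{2m-E}{e^\nu k\,rU\cos\chi}.\tag{21}$$

On the standard branch, $(2m-E)/r=\Gamma-k^2$. If $0<2m<r$ and $\Gamma>0$, then $k\le\Gamma\le k+|U|$, and therefore $0<(2m-E)/r\le|U|+m/r$. It follows that $t$ strictly decreases along $-X$, and that

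$$e^\nu k\,\Big|\frac{dt}{dr}\Big|\le1+\frac{m}{\sqrt{rQ}} .\tag{22}$$

## IV. Stellar model and boundary conditions

Consider an isolated star of radius $R$, surrounded by vacuum out to a fixed radius $r_1$, and let $M=m(t,r_1)$. The relevant scales are

$$r_*\simeq\Big(\frac{M}{\sqrt3H}\Big)^{1/2},\qquad r_1\simeq10\,r_*,\qquad \eta=\frac{H^2r_1^3}{M}.\tag{23}$$

For definiteness we take a neutron star of $1.4\,M_\odot$ with $R\simeq12$ km. As in Ref. [4], we use $H_0=67.8$ km/s/Mpc and $\Omega_{m0}=0.308$. Then $r_*\simeq0.043$ light years and $\eta\simeq2\times10^{-9}$. The proof relies only on the wide separation of these scales.

We work in the region $r\le r_1$ during a window of $10^6$ yr near the present, and assume the following.

**(A) Smoothness.** The tetrad is smooth, including at the centre. Derivatives may jump at the stellar surface, but the tetrad and $T$ are continuous there. There is no horizon: $0<2m<r$ for $r>0$, and $e^\nu k\ge1/10$, with $\nu=0$ at $r_1$.

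**(B) Matter.** The star is a perfect fluid with $0\le p<\rho-2\bar\rho$. Its radial speed relative to static observers is at most $M/(3R)$, which is about $0.06$.

**(C) Cosmological exterior.** On $r=r_1$ we have $T=-6H(t)^2$, and $U$, $\Gamma$ and $\cos\chi$ are positive. The background obeys Eq. (4), with $\phi>0$ and $0.1\le\kappa\bar\rho/(\phi H^2)\le10$. In $\Lambda$CDM this ratio is $0.92$ today.

**(D) Drift.** $f_{TT}\ne0$ on a dense subset of the values of $T$ in (C). This holds for every nonlinear analytic $f$.

We assume nothing about $f$ at other values of $T$, nor about how $T$ behaves near the star. Any smooth screening mechanism is therefore allowed for.

Condition (C) with $\chi=0$ is what linear perturbation theory gives at $r_1$. The Newtonian acceleration there is only $0.017H$, and Eq. (20) shows that $U=Hr$ is corrected only at second order in this ratio. The rotated branch has $\chi\simeq(E/r)^{1/2}$, which is not of first order in the mass. Perturbative calculations therefore lie on the standard branch.

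## V. Constraints from compact stars

### A. The standard branch

**Theorem 1.** *No solution satisfies (A)–(D) with $\chi=0$ on $r=r_1$.*

*Proof.* We follow leaves inward from $r_1$ along $-X$, and thus into the past. The vector $X$ never vanishes, because $X=0$ would imply $m=0$. By the Lemma, the leaves remain standard, since $\Theta_{uu}=0$ in vacuum and $\Theta_{uu}\ge\rho>\bar\rho$ in the star. No leaf can exit through $r_1$, because $U>0$ there.

*Step 1: some leaf reaches the star.* We show that it arrives with $U>0$, with more than $10^5$ yr of the window to spare, and with

$$Q\ge\frac{M^2}{4r}\quad\text{for }R\le r\le r_*/2 .\tag{24}$$

Suppose first that $U>2Hr_1$ on $r=r_1$ at some time in the second half of the window. Choose a leaf that enters at such a time. There are two cases.

- If $E\ge M/2$ at $r_1$, Eq. (18) preserves this inward, and Eq. (20) gives $Q'\le3H^2r^2-M^2/(4r^2)$. Hence $Q\ge3H^2r_1^3+M^2/(4r)-M^2/(4r_1)\ge M^2/(4r)$.
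- If $E<M/2$ at $r_1$, Eqs. (18) and (19) give $Q\ge2(m-E)\ge M(1-\eta)>M^2/(4r)$.

In both cases $U$ never vanishes, and by Eq. (22) the leaf reaches the star within 15 yr.

Now suppose that $U\le2Hr_1$ on $r=r_1$ throughout the second half of the window. Then $\Gamma<1$ there, and Eq. (19) gives $|m-E|\le2\eta M$. By Eq. (18), $E$ and $m$ equal $M$ up to relative errors $O(\eta)$ along the vacuum part of each leaf. Equation (15) at $r=r_1$ then gives $M\propto1/\phi$ to the same accuracy.

On each leaf, Eqs. (18) and (19) make $Q$ a function of $r$, with

$$Q''=6H^2r+\frac{2E^2}{r^3}+\frac{\kappa^2\bar\rho^2r^3}{2\phi^2}\ge10H^2r_* .\tag{25}$$

The bound uses $\min_{x>0}(x+x^{-3})>1.75$. Thus $Q$ has a unique minimum, whose position we take as the exact definition of $r_*$ for that leaf. Equation (20) shows that, up to relative errors $O(\eta)$,

$$r_*^2=\frac{M}{\sqrt3H}\propto\frac1{\phi H}.\tag{26}$$

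By Eq. (4) and (C), $\ln(1/\phi H)$ grows at a rate of at least $H/20$. *Leaves that enter later therefore have larger $r_*$.*

A leaf either turns back at a zero $r_t>r_*$ of $Q$, or has $Q(r_*)\ge0$. In the second case we set $r_t=r_*$. In both cases, Eq. (25) gives

$$Q\ge5H^2r_*\big[(r-r_*)^2-(r_t-r_*)^2\big]\tag{27}$$

along the leaf. If the leaf passes $r_*$, integrating Eq. (20) inward gives $Q\ge M^2/r-4M^2/(3r_*)$ up to relative errors $O(\eta)$. This implies Eq. (24).

We now insert these bounds into Eq. (22). The term $m/\sqrt{rQ}$ is at most about $2$ for $r\le r_*/2$. For $r\ge r_*/2$ it is at most

$$1.1\,r_*\big[(r-r_*)^2-(r_t-r_*)^2\big]^{-1/2}.$$

The leaf covers a radial distance of at most $2r_1$. Hence the total time it spends in vacuum outside the band $|r-r_*|<\delta\,r_*$ obeys

$$\Delta t\le10\,r_*\big[21+2.2\ln(18/\delta)\big]<30\ \text{yr}\qquad(\delta=10^{-7}).\tag{28}$$

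Take a leaf $L_1$ that enters at a time $t_1$ just after the middle of the window, and a leaf $L_2$ that enters near its end. By Eq. (26), the radius $r_*$ of $L_2$ exceeds that of $L_1$ by a fraction larger than $8\times10^{-7}$. Their two bands are therefore disjoint, and the band of $L_2$ is the outer one.

Suppose that neither leaf has reached the star by the time we have followed it back to $t_1-10^5$ yr. Both are then graphs $r(t)$ over the interval $[t_1-10^5\,\text{yr},\,t_1]$. At $t_1$, the leaf $L_2$ lies inside $L_1$. It must remain inside, because level curves cannot cross.

However, by Eq. (28) both leaves lie in their own bands during all but 60 yr of this interval. At those times $L_2$ lies outside $L_1$, which is a contradiction. So one of the two leaves reaches the star. It has not turned, so it has $U>0$ and satisfies Eq. (24).

*Step 2: this leaf is singular at the centre.* Consider first the part of the leaf on which $E>0$, so that $\Gamma<1$. As long as $U\ge M/(3R)$, the frame moves outward relative to the fluid by (B). Then $\Theta_{us}\ge0$ and $\Theta_{ss}\ge0$, and Eq. (20) gives $Q'\le3H^2r^2$. Hence

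$$Q\ge\frac{M^2}{4R}-H^2R^3>\frac{M^2}{9R}.$$

This gives $U>M/(3R)$, so the assumed inequality persists. If $E$ stays positive, the leaf runs to $r=0$ with $U^2=Q/r\to\infty$.

Otherwise the leaf reaches a point with $E\le0$. Wherever $E\le0$ we have $U^2=\Gamma^2-1+2m/r>0$ and $0\le\Gamma-1<U$. A perfect fluid satisfies $\Theta_{uu}-|\Theta_{us}|\ge(\rho-p)/2$, so Eq. (17) and (B) give $E'>0$. Thus $E$ is negative and keeps decreasing inward. The leaf runs to $r=0$ with $\Gamma=1-E/r\to\infty$.

In either case, Eq. (22) shows that the leaf outruns the fluid and reaches the centre in less than a second, well within the window. But $U$ and $\Gamma$ are bounded near a smooth centre. This contradicts (A). ∎

The size of $f_{TT}$ never enters the proof. It multiplies the antisymmetric equations (13) as an overall factor, so they constrain the tetrad equally for every $b\ne0$ and disappear only in GR.

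Step 1 also explains why the known static stars do not provide a way out. Their exterior has $T\simeq-2M^2/r^4$, which equals $-6H^2$ at $r_*$, and one might expect them to join the cosmological solution there. The leaves needed for that junction cross each other.

### B. The rotated branch

**Theorem 2.** *Assume (A)–(D), and let a leaf have $\sin\chi\ne0$ at $r_1$. Then it is spacelike and extends to the centre, and along it*

$$\sin^2\chi=\frac{G\,\Delta M(r)}{\phi\,r},\qquad \Delta M(r)=4\pi\int_0^r(\Theta_{uu}-\bar\rho)\,\tilde r^2d\tilde r .\tag{29}$$

*Suppose that, continuing outward through a horizon-free region, $\Delta M$ first vanishes at a radius where $\Theta_{uu}<\bar\rho$. Then the tetrad is not smooth there.*

*Proof.* By the Lemma, the leaf stays rotated for $0<r\le r_1$. Its tangent is $s$, and $s\cdot\nabla r=\Gamma\ge k>0$, so it reaches the centre. There $E=r\sin^2\chi$ vanishes, and integrating Eq. (17) gives Eq. (29). At the stated radius $\sin^2\chi$ has a simple zero, so $\chi'$ diverges. ∎

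The last hypothesis describes a star at the centre of a void or of an Einstein–Straus vacuole. For such a star, Theorems 1 and 2 together exclude both branches.

The rotated branch may still be smooth locally, so we now determine what it predicts for the Sun. Here $U^2=(2m-E)/r\le2m/r$. By Eq. (21), a leaf crosses the whole region $r\le r_1$ in a time of at most about $2\sqrt{2Mr_1}\simeq20$ s. Thus $\phi$ follows its cosmological value throughout the Solar System.

Equations (15) and (17) give

$$(m-E)'=\tfrac32H^2r^2-\frac{\kappa r^2U\Theta_{us}}{2\phi\Gamma}.$$

Outside the Sun, $E=m$ therefore holds to a relative accuracy of about $10^{-5}$, set by the solar potential. Equation (15) then gives $\dot m/m=-\dot\phi/\phi$ at fixed $r$.

By Eq. (14), a slow test body with specific angular momentum $\ell$ obeys

$$\ddot r=\frac{\ell^2}{r^3}-\frac m{r^2}-\frac{\dot\phi}{\phi}\sqrt{\frac mr}+O(H^2r).\tag{30}$$

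The third term is a weak central force, which causes precession but no secular drift of the period. Ranging therefore measures $\dot G/G=-\dot\phi/\phi=3H\beta_T$.

This is the relation assumed in Ref. [9], now derived in the nonlinear regime. A similar failure of screening is known for Vainshtein-screened scalar-tensor theories [17].

After accounting for solar mass loss, planetary ephemerides give $-2.9<10^{14}\,(\dot G/G)\,\text{yr}<4.6$ at $3\sigma$ [18]. Hence, for any $f$,

$$-1.4\times10^{-4}<\beta_T(0)<2.2\times10^{-4}.\tag{31}$$

Equation (6) gives $\beta_T(0)=-b\,\Omega_{m0}\Omega_F+O(b^2)$, so that

$$-1.0\times10^{-3}<b<6.5\times10^{-4}\qquad(3\sigma).\tag{32}$$

### C. Luminosity distance from GWs

Theorems 1 and 2 give our main result.

**Corollary.** *Let $f$ be analytic on the range of $T$ covered by the cosmic history. Suppose that a neutron star satisfying (A)–(C) exists, either with $\chi=0$ at $r_1$ or inside a smooth void as in Theorem 2. Then $f$ is linear on that range. In particular, $\beta_T=0$ and $d_L^{GW}=d_L^{EM}$ at every redshift.*

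*Proof.* If $f$ is not linear, (D) holds. In the first case Theorem 1 gives a contradiction. In the second, Theorem 2 excludes $\sin\chi\neq0$ at $r_1$, and Theorem 1 applies again. The last statement follows from Eq. (5). ∎

For the model (1), linearity with $\alpha\ne0$ means $b=0$ or $b=1$. The latter has no cosmic acceleration, so $b=0$. The exponential and hyperbolic-tangent models fitted in Ref. [7] are nonlinear and analytic, so the Corollary excludes them as well.

### D. Comparison with earlier bounds

| Analysis | Constraint on $b$ |
|---|---|
| Current distance data [7] | $\pm0.05$ |
| Third-generation sirens with distance data, forecast [6] | $\pm0.03$ |
| Lunar ranging, linear theory [9] | $-0.032\le b\le0.030$ |
| CMB with distance data, linear theory [8] | $(1.7\pm2.0)\times10^{-4}$ |
| ET, forecast [4] | $\pm10^{-3}$ to $\pm10^{-5}$ |
| This work: standard branch, or a star in a void | $b=0$ |
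| This work: locally smooth rotated branch | Eq. (32) |

The interval (32) is slightly wider than that of Ref. [8] at equal confidence. The two are not in competition, because the linear theory used there does not describe the rotated branch.

It is also useful to know how closely GW amplitudes alone could approach $b=0$. At fixed redshift and detector-frame masses, $b$ enters the waveform of Ref. [4] only through $1/d_L^{GW}$. An event with signal-to-noise ratio $\varrho_i$ therefore has Fisher information $\varrho_i^2(\partial_b\ln d_L^{GW})^2$.

At $b=0$, Eqs. (5) and (6) give

$$\partial_b\ln\frac{d_L^{GW}}{d_L^{EM}}=\frac{\Omega_F}{2}(1-h^{-2}),\qquad \partial_b\ln h=\Omega_F\frac{\ln h}{h^2}.$$

Both quantities lie between $0$ and $\Omega_F/2$. Moreover, $\partial_b\ln d_L^{EM}$ is minus a weighted mean of $\partial_b\ln h$. Hence $|\partial_b\ln d_L^{GW}|\le\Omega_F/2$, and the Cramér–Rao bound is

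$$\sigma_b\ge\frac{2}{\Omega_F\,\varrho}\simeq\frac{2.9}{\varrho},\qquad \varrho^2=\sum_i\varrho_i^2 .\tag{33}$$

An error of $10^{-5}$ would need $\varrho\simeq3\times10^5$, even with all other parameters known. The smallest single-event errors quoted in Ref. [4] are thus not attainable with that waveform at realistic signal-to-noise ratios.

## VI. Final remarks

We have shown that the drift of $f_T$ responsible for modified GW propagation is incompatible with a smooth neutron star on the branch where that propagation is calculated. Under our assumptions this gives $b=0$, and it reduces every analytic $f(T)$ to GR with a cosmological constant. The rotated branch is singular for a star in a void. Where it is smooth, existing ranging data confine the friction parameter to a few parts in $10^4$.

The result has three limitations. First, it is proved for an isolated, spherically symmetric star, and we have no proof for rotating stars or binaries. Second, it assumes a smooth tetrad. Solutions with a jump in $T$ or a singular centre are not excluded, and we have not estimated their observable effects. Third, it does not exclude solutions with constant $T$, which violate (C) but have no GW friction anyway.

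A model with $b\neq0$ must therefore rely on singular tetrads, on the rotated branch, or on departures from spherical symmetry. In each case, its predictions for standard sirens would have to be derived anew.

## References

1. E. Belgacem, Y. Dirian, S. Foffa and M. Maggiore, Phys. Rev. D **97**, 104066 (2018).
2. Y.-F. Cai, S. Capozziello, M. De Laurentis and E. N. Saridakis, Rep. Prog. Phys. **79**, 106901 (2016).
3. Y.-F. Cai, C. Li, E. N. Saridakis and L. Xue, Phys. Rev. D **97**, 103513 (2018).
4. R. C. Nunes, M. E. S. Alves and J. C. N. de Araujo, arXiv:1905.03237.
5. G. R. Bengochea and R. Ferraro, Phys. Rev. D **79**, 124019 (2009).
6. R. Chen, Y.-Y. Wang, L. Zu and Y.-Z. Fan, arXiv:2401.01567.
7. J. Zheng, M. Wang and M. Zhang, arXiv:2610.20002.
8. S. Kumar, R. C. Nunes and P. Yadav, arXiv:2209.11131.
9. H. Wei, H.-Y. Qi and X.-P. Ma, arXiv:1108.0859.
10. C. Deliduman and B. Yapiskan, arXiv:1103.2225.
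11. C. G. Böhmer, A. Mussa and N. Tamanini, Class. Quantum Grav. **28**, 245020 (2011).
12. C. Bejarano, R. Ferraro and M. J. Guzmán, arXiv:1707.06637.
13. A. A. Coley, N. T. Layden and D. F. López, *On black holes in teleparallel torsion theories of gravity*, Gen. Relativ. Gravit. (2025).
14. Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, arXiv:1303.0993.
15. M. Hohmann, L. Järv, M. Krššák and C. Pfeifer, arXiv:1901.05472.
16. A. A. Coley, A. Landry, R. J. van den Hoogen and D. D. McNutt, arXiv:2402.07238.
17. E. Babichev, C. Deffayet and G. Esposito-Farèse, Phys. Rev. Lett. **107**, 251102 (2011).
18. E. V. Pitjeva, N. P. Pitjev, D. A. Pavlov and C. C. Turygin, Astron. Astrophys. **647**, A141 (2021), arXiv:2201.09804.
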